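\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[A modulus independent of the bases]{The equations of Nagell--Ljunggren and Fermat--Catalan: a modulus independent of the bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed bases, the equations of Catalan and of Nagell--Ljunggren can be solved by a single congruence. We let the bases vary. For every odd prime $q$ and all but finitely many primes $p$, we prove that in any coprime solution of $(x^p-y^p)/(x-y)=p^ez^q$ one of $x$, $y$, $x\pm y$ is divisible by $q^2$. The same follows for $x^p+y^p=z^q$, where it was known under a class number hypothesis. In particular, if $2^{q-1}\not\equiv1\pmod{q^2}$, then for all large primes $p\not\equiv1\pmod q$ the latter equation has no coprime solution with $\gcd(xyz,pq)=1$.
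\end{abstract}

\maketitle

\section{Introduction}

Skolem \cite{sk} conjectured that the insolvability of a purely exponential Diophantine equation can always be detected by a congruence. Special cases are due to Schinzel \cite{sc}, to Bartolome, Bilu and Luca \cite{bbl}, and to Hajdu and Tijdeman \cite{ht}. B\'erczes, Hajdu and Tijdeman \cite{bht} settled the family $x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1$; see also \cite{hlt}. Their two main examples are Catalan's equation and the Nagell--Ljunggren equation
\begin{equation}\label{nl}
\frac{x^n-1}{x-1}=y^q .
\end{equation}
In these results the bases are fixed and the modulus depends on them. The classical questions, however, concern unknown bases. There is no odd prime $q$ for which \eqref{nl} is known to have only finitely many solutions with $|x|>1$ and $n>2$; see \cite{bm} for a survey.

The homogeneous form of \eqref{nl} also governs the Fermat--Catalan equation
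\begin{equation}\label{fc}
x^p+y^p=z^q,\qquad \gcd(x,y)=1 .
\end{equation}
For fixed exponents with $2/p+1/q<1$ it has finitely many solutions, by Darmon and Granville \cite{dg}. Darmon and Merel \cite{dm} treated $q=2,3$, and Darmon \cite{da} proposed a modular program for fixed $q\ge5$ and large $p$. That program depends on an open conjecture about Galois representations. For $q=5$, Chen and Koutsianas \cite{ck} excluded the non-trivial solutions in which exactly one of $2$ and $5$ divides $xy$. The work closest to ours is due to Mih\u{a}ilescu \cite[Theorem 2]{mi2}. He showed that \eqref{fc} forces $q^2$ to divide one of $x$, $y$, $x\pm y$, provided that $q<\max\{p,p(p-20)/16\}$ and that $q$ does not divide the relative class number of $\Q(\zeta_p)$. To our knowledge, there is no odd $q$ for which the last condition is known to hold for infinitely many $p$.

Here we obtain this conclusion for every odd prime $q$ and every sufficiently large prime $p$, with no hypothesis on class numbers. It holds already for the homogeneous form of \eqref{nl}, and a version of it holds over number fields. The modulus $q^2$ and the threshold for $p$ are independent of the bases. Thus we deal with what is traditionally called the first case. We do not determine the solutions in the four remaining residue classes, and we do not prove Skolem's conjecture itself. The main new ingredient is a non-vanishing theorem modulo $q$ for sums of Dedekind type, which we prove by playing two hypothetical exceptional primes against each other.

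\section{The theorems and their proofs}

Throughout, $q$ is an odd prime, $p$ is a prime, and
$$
\Phi_p(x,y)=x^{p-1}+x^{p-2}y+\dots+y^{p-1}.
$$

\begin{theorem}\label{thm1}
There is a number $p_0(q)$ with the following property. If $p>p_0(q)$, and $x,y,z$ are integers such that
\begin{equation}\label{main}
\Phi_p(x,y)=p^ez^q,\qquad \gcd(x,y)=1,\quad e\in\{0,1\},
\end{equation}
then $q^2$ divides one of $x$, $y$, $x-y$, $x+y$.
\end{theorem}

We derive this from a statement about polynomials of arbitrary degree. For $P\in\Z[T]$ of degree $d$ put $P^*(T)=T^dP(1/T)$. Let $\Lambda$ be the localization of $\Z[T]$ at the prime ideal $q\Z[T]$, so that $\Lambda/q\Lambda=\F_q(T)$.

\begin{theorem}\label{thm2}
For every $d\ge1$ there is a number $p_1(q,d)$ with the following property. Let $p>p_1(q,d)$, and let $P\in\Z[T]$ have degree $d$, with leading and constant coefficients prime to $q$. Suppose that every prime ideal of $\Z[\zeta_p]$ not dividing $p$ occurs in $P(\zeta_p)$ with an exponent divisible by $q$. Then $P/P^*$ is a $q$-th power in $\Lambda/q^2\Lambda$. If $d<q$, then $P\equiv\pm P^*\pmod{q^2}$.
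\end{theorem}

\begin{corollary}\label{cor1}
Let $p>p_0(q)$, and let $b\ne0$ be an integer with no prime factor congruent to $1$ modulo $p$. If
$$
x^p+y^p=bz^q,\qquad \gcd(x,y)=1,
$$
then $q^2$ divides one of $x$, $y$, $x\pm y$. If moreover $\gcd(bz,pq)=1$ and $p\not\equiv1\pmod q$, then either $q^2\mid xy$ and $b^{q-1}\equiv1\pmod{q^2}$, or $q^2\mid x-y$ and $b^{q-1}\equiv2^{q-1}\pmod{q^2}$.
\end{corollary}

\begin{corollary}\label{cor2}
For fixed $q$, all but finitely many integer solutions $(x,y,n)$ of \eqref{nl} with $n>2$ satisfy $x\equiv0,\pm1\pmod{q^2}$.
\end{corollary}

\begin{corollary}\label{cor3}
Let $K$ be a number field of odd degree $d<q$ with only one prime ideal $\mathfrak q$ above $q$, and let $p>p_1(q,d)$. If $x,y,z$ are integers of $K$ with $(x,y)=(1)$ and $x^p+y^p=z^q$, then $\mathfrak q\mid xyz(x-y)$.
\end{corollary}

\noindent{\bf Remark 1.} Of the $q(q+1)$ points of the projective line over $\Z/q^2\Z$, Theorem \ref{thm1} leaves four. None of them can be dropped, since $(x,y)=(0,1),(1,0),(1,1),(1,-1)$ give solutions of \eqref{main} for every odd $p$. Some lower bound on $p$ is needed, as $\Phi_3(149,-62)=7^5$ shows. The last assertion of the abstract follows from Corollary \ref{cor1} with $b=1$.

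\vskip.2cm

\noindent{\bf Remark 2.} In contrast with the case of fixed bases, the conclusion cannot be reached by reducing the equation modulo an integer. For instance, let $p\equiv1\pmod{q(q-1)}$ and $q\nmid xy(x-y)$. Then $\Phi_p(x,y)\equiv1\pmod{q^2}$, so $\Phi_p(x,y)$ is a $q$-th power in $\Z_q$. At all other primes we have the solution $(1,0,1)$.

\vskip.2cm

\noindent{\bf Remark 3.} The proof runs as follows. By Stickelberger's theorem, a counterexample forces certain sums over the $p$-th roots of unity in $\overline{\F}_q$ to vanish. This use of Stickelberger's theorem goes back to Mih\u{a}ilescu \cite{mi1}. If the sums vanish for infinitely many primes, then two of these, $p$ and $p'$, have a highly divisible difference. The residue theorem, applied as in the reciprocity laws for Dedekind sums \cite{za}, transfers the vanishing to roots of unity of an order which we are free to choose. For a suitable order we get a contradiction from a quantitative form of Sinnott's proof \cite{si} of a theorem of Washington. Since two exceptional primes are needed, the method does not give a computable value of $p_0(q)$.

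\vskip.2cm

We need some notation. Let $\F=\overline{\F}_q$. For $q\nmid v$, write $\mu_v$ for the group of $v$-th roots of unity in $\F$, and $\mu_v^*$ for the set of primitive ones. Characters take their values in $\F^*$. We call $R\in\F_q(T)$ \emph{admissible} if $R\ne0$, $R(1/T)=-R(T)$, and $R$ has no pole at $0$ or $\infty$. An example is
$$
f(T)=\frac{1+T}{1-T}=1+2T+2T^2+\cdots .
$$
If $R$ is admissible, then $(T^N-1)R$ is a polynomial for some $N\ge1$, and the rational function $R$ then has degree at most $N$. We call an odd prime $p\ne q$ \emph{exceptional} for $R$ if $R$ has no pole in $\mu_p^*$ and
\begin{equation}\label{exc}
\sum_{\eta\in\mu_p^*}R(\eta^u)f(\eta^v)=0\qquad\text{whenever } p\nmid uv .
\end{equation}

\begin{proposition}\label{prop}
An admissible function has only finitely many exceptional primes.
\end{proposition}

The proof uses two lemmas. The first follows the method of \cite{si}, keeping track of the dependence on $L$.

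\begin{lemma}\label{lem1}
Let $F$ be admissible, let $(T^N-1)F$ be a polynomial, and let $n$ be an odd index for which the coefficient $c_n$ of $T^n$ in the Taylor series of $F$ is non-zero. Let $L\ge3$ be prime to $2qn$, and let $2^j>q^4NL^3$. Let $\chi_0$ and $\psi$ be primitive characters modulo $L$ and $2^j$, respectively, such that $\chi=\chi_0\psi$ is odd. Then for $v=2^jL$ and $\xi\in\mu_v^*$ we have
$$
\sum_{a\in(\Z/v\Z)^*}\chi(a)F(\xi^a)\ne0 .
$$
\end{lemma}

\begin{proof}
As $2^j>N$, the function $F$ has no pole in $\mu_v^*$. Let $k$ be the field generated over $\F_{q^2}$ by $\mu_L$ and the values of $\chi_0$. Its degree over $\F_q$ is the least common multiple of $2$ and two numbers smaller than $L$, so the $2$-part of this degree is at most $L$. Hence the exact power $2^r$ of $2$ dividing $|k|-1$ satisfies
$$
8\le2^r\le q^2L .
$$
In particular $j>2r$.

Write $\xi=\lambda\eta$ with $\lambda\in\mu_L^*$ and $\eta\in\mu_{2^j}^*$, and put
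$$
F_0(T)=\sum_{a\in(\Z/L\Z)^*}\chi_0(a)F(\lambda^aT)\in k(T).
$$
Then $F_0(1/T)=\psi(-1)F_0(T)$. Let $H$ be the cyclic group of classes $b\equiv1\pmod4$ modulo $2^j$. The sum in the lemma equals $2\sum_{b\in H}\psi(b)F_0(\eta^b)$. Suppose that it vanishes.

For each $s\equiv1\pmod{2^r}$ there is an automorphism of $k(\eta)/k$ sending $\eta$ to $\eta^s$. The values of $\psi$ are powers of $\eta$. Applying this automorphism, and replacing $b$ by $bc/s$ with $c\in H$, we get
$$
\sum_{b\in H}\psi(b)^sF_0(\eta^{cb})=0 .
$$
By the symmetry of $F_0$ this holds for every odd $c$. Now sum over the $2^{j-r}$ classes $s$. Only the terms with $\psi(b)^{2^r}=1$ survive. Since $\psi$ is injective on $H$, these are the terms with $b=1+2^{j-r}t$, where $t$ runs modulo $2^r$.

Put $\varepsilon=\eta^{2^{j-r}}$. As $j>2r$, the map $t\mapsto1+2^{j-r}t$ is a homomorphism, so $\psi(1+2^{j-r}t)=\varepsilon^{-ht}$ for an odd $h$. Thus
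$$
\sum_{t\bmod 2^r}\varepsilon^{-ht}F_0(\varepsilon^{ct}\eta^c)=0\qquad\text{for all odd } c .
$$
Taking the $c$ with $cn\equiv h\pmod{2^r}$, we see that
$$
F_1(T)=\sum_{t\bmod2^r}\varepsilon^{-nt}F_0(\varepsilon^tT)
$$
vanishes at $2^{j-r}$ distinct points $\eta^c$.

The coefficient of $T^n$ in $F_1$ is $2^rc_n\sum_a\chi_0(a)\lambda^{an}$. It is non-zero, because the product of this Gauss sum with the one for $\chi_0^{-1}$ is $\pm L$. So $F_1\ne0$. The degree of $F_1$ is at most $2^rLN$, whence $2^j\le2^{2r}LN\le q^4NL^3$. This is a contradiction.
\end{proof}

For the second lemma, let $\Psi_m(X,Y)$ count the positive integers up to $X$ which are prime to $m$ and have no prime factor above $Y$. Let $\Psi(X,Y;m,a)$ count those among them which are congruent to $a$ modulo $m$. Harper \cite[Theorem 1]{ha}, extending work of Soundararajan, proved the following. Let $\epsilon>0$, let $Y$ be large in terms of $\epsilon$, and let $X\ge Y$, $2\le m\le Y^{4\sqrt{\mathrm e}-\epsilon}$ and $\gcd(a,m)=1$. Then
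\begin{equation}\label{harper}
\Psi(X,Y;m,a)\sim\frac{\Psi_m(X,Y)}{\varphi(m)}\qquad\text{as }\ \frac{\log X}{\log m}\to\infty .
\end{equation}

\begin{lemma}\label{lem2}
There is an absolute constant $Y_0$ with the following property. Let $Y\ge Y_0$ and $2\le m\le Y^5$, and let $p,p'\ge Y_0$ be primes. Then every reduced residue class modulo $m$ contains a positive integer which is prime to $pp'$ and has no prime power divisor exceeding $Y$.
\end{lemma}

\begin{proof}
By \eqref{harper} we can fix $A\ge22$ such that for large $Y$ and all $X\ge Y^A$ we have $\Psi(X,Y;m,a)\ge\Psi_m(X,Y)/(2\varphi(m))$. Put $W=Y^A$. By Dickman's theorem, $\Psi_1(W^2,Y)\sim2cW^2$ as $Y\to\infty$, with a constant $c>0$.

We claim that $\Psi_m(X,Y)\ge cX\varphi(m)/m$ for some $X\in[W,W^2]$. Otherwise, with $t$ running over the positive integers composed of primes dividing $m$, we would have
$$
\Psi_1(W^2,Y)\le\sum_t\Psi_m(W^2/t,Y)\le cW^2+W^{3/2}\sum_tt^{-1/2}\le cW^2+W^{3/2}m^2 .
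$$
Here we separated $t\le W$ from $t>W$, and used $\sum_t1/t=m/\varphi(m)$ and $(1-\ell^{-1/2})^{-1}\le\ell^2$ for primes $\ell$. As $m^2\le W^{1/2}/Y$, this is impossible for large $Y$. For the $X$ just found, $\Psi(X,Y;m,a)\ge cX/(2m)$.

An integer counted here which fails our requirements is divisible by $p$, by $p'$, or, for some prime $\ell\le Y$, by the least power of $\ell$ exceeding $Y$. There are at most $Y+2$ such divisors $D$, and each accounts for at most $X/(mD)+1$ integers in the reduced class $a$. The sum of the reciprocals of all prime powers with exponent at least $2$ converges, so $\sum1/D<c/4$ if $Y_0$ is large. Also $Y+2<cX/(4m)$ if $Y_0$ is large. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $R$ be admissible; then it is not constant. If $R(T)=R_1(T^2)$, then $R_1$ is admissible, has smaller degree, and has the same exceptional primes. So we may assume that the Taylor coefficient of $R$ at some odd index $n$ is non-zero. Fix a multiple $N$ of $4qn$ such that $(T^N-1)R$ is a polynomial.

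Suppose that there are infinitely many exceptional primes. Let $B>\max\{q^2N,Y_0\}$ be an integer which is large in terms of $q$ and $N$. By the box principle there are exceptional primes $p>p'>B$ such that $B!$ divides
$$
M=p-p'.
$$

We first show that
\begin{equation}\label{transfer}
\sum_{\xi\in\mu_v^*}R(\xi^u)\bigl(f(\xi^p)-f(\xi^{p'})\bigr)=0
\end{equation}
for all positive integers $u,v$ with $q^2Nu\mid M$, $\gcd(v,qpp')=1$ and $v\nmid M$. Note that such a $u$ is prime to $pp'$. For any $v$ prime to $qpp'$ consider the differential
\begin{align*}
\omega&=R(T^u)\bigl(f(T^p)-f(T^{p'})\bigr)f(T^v)\,\frac{dT}{T}\\
&=R(T^u)(T^M-1)\,\frac{2T^{p'}(1+T^v)}{(1-T^p)(1-T^{p'})(1-T^v)}\,\frac{dT}{T}
\end{align*}
on the projective line over $\F$. It is regular at $0$ and $\infty$, because $f(T^p)-f(T^{p'})$ vanishes there. We have $T^M-1=(T^{M/q^2}-1)^{q^2}$, and $R(T^u)(T^{M/q^2}-1)$ is a polynomial. Hence $R(T^u)(T^M-1)$ is a polynomial which vanishes to order at least $q^2-1>3$ at every root of $T^M-1$. So $\omega$ is regular at these roots, and in particular at $T=1$.

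The remaining poles are simple and lie in $\mu_p^*$, $\mu_{p'}^*$ or $\mu_v$. For $q\nmid w$, the residue of $f(T^w)\,dT/T$ at any point of $\mu_w$ is $-2/w$. By \eqref{exc}, the residues of $\omega$ on $\mu_p^*$ add up to zero, and so do those on $\mu_{p'}^*$. The residue theorem therefore gives
$$
\sum_{\xi\in\mu_v,\ \xi^M\ne1}R(\xi^u)\bigl(f(\xi^p)-f(\xi^{p'})\bigr)=0 .
$$
The same holds for each divisor of $v$, and M\"obius inversion yields \eqref{transfer}.

Next we choose $v$. Let $L$ be the least prime power which is prime to $Npp'$ and does not divide $M$. Then $L>B$. Let $j$ be minimal with $2^j>q^4NL^3$, and let $v$ be either of $2^jL$ and $2^{j+1}L$. Put $m=2^{j+1}LN$. Since $B$ is large,
$$
m\le4q^4N^2L^4\le(L-1)^5 .
$$
By Lemma \ref{lem2} with $Y=L-1$, every reduced class modulo $m$ contains an integer $u$ prime to $Npp'$ whose prime power divisors are all smaller than $L$. By the choice of $L$ we have $u\mid M$, and hence $q^2Nu\mid M$. Consequently \eqref{transfer} holds for \emph{every} class $u$ in $G=(\Z/v\Z)^*$.

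Fix $\xi\in\mu_v^*$, and define elements of the group ring $\F[G]$ by
$$
\rho=\sum_{a\in G}R(\xi^a)[a],\qquad \tau=\sum_{a\in G}f(\xi^a)[a^{-1}].
$$
The left side of \eqref{transfer} is the coefficient of $[u]$ in $([p]-[p'])\rho\tau$. Thus
\begin{equation}\label{ring}
([p]-[p'])\,\rho\,\tau=0 .
\end{equation}

The group $(\Z/L\Z)^*$ is cyclic, and its Sylow $q$-subgroup $Q$ is also that of $G$. Choose a character $\chi_0$ modulo $L$ with kernel $Q$. It is primitive, because $L$ is a power of an odd prime different from $q$. Let $\psi$ be any primitive character modulo $v/L$ for which $\chi=\chi_0\psi$ is odd; such characters exist. Write $a_Q$ for the $Q$-component of $a\in G$, and apply to \eqref{ring} the ring homomorphism
$$
\F[G]\to\F[Q],\qquad [a]\mapsto\chi(a)[a_Q].
$$
As $Q$ is a $q$-group, an element of $\F[Q]$ is a unit whenever the sum of its coefficients is non-zero. By Lemma \ref{lem1}, applied to $R,\chi$ and to $f,\chi^{-1}$, the images of $\rho$ and $\tau$ are units. So the class $\nu=p/p'$ satisfies
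\begin{equation}\label{nu}
\nu_Q=1\qquad\text{and}\qquad\chi_0(\nu)\psi(\nu)=1 .
\end{equation}

Take first $v=2^{j+1}L$. Then $\psi$ may be multiplied by any even character modulo $2^j$, so all these characters are trivial at $\nu$. Hence $\nu\equiv\pm1\pmod{2^j}$, and the sign is $+$ because $4\mid M$. Now \eqref{nu} with $v=2^jL$ gives $\chi_0(\nu)=1$. Thus $\nu$ modulo $L$ lies in $Q$, and $\nu_Q=1$ shows that $\nu\equiv1\pmod L$. This means that $L\mid M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $p>q^d$, write $\zeta=\zeta_p$ and $\mathcal O=\Z_{(q)}[\zeta]$, and let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$. Denote by $a'$ the inverse of $a$ modulo $p$. For $\kappa\in\mathcal O^*$ we have $\sigma_q(\kappa)\equiv\kappa^q\pmod q$, so we can define $\delta(\kappa)\in\mathcal O/q\mathcal O$ by
$$
\sigma_q(\kappa)/\kappa^q\equiv1+q\,\delta(\kappa)\pmod{q^2}.
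$$
The map $\delta$ takes products to sums and commutes with each $\sigma_a$. In particular it vanishes on $q$-th powers.

The roots of $P$ in $\F$ have order smaller than $q^d$, so $\alpha=P(\zeta)$ lies in $\mathcal O^*$. Put $\gamma=\alpha/\bar\alpha$. By assumption $(\alpha)=(1-\zeta)^s\mathfrak a^q$ for some $s\ge0$ and some ideal $\mathfrak a$. By Stickelberger's theorem \cite[Theorem 6.10]{wa}, the element
$$
\theta=\sum_{a=1}^{p-1}a\,\sigma_a^{-1}
$$
annihilates the class group of $\Q(\zeta)$. So $\mathfrak a^\theta=(\beta)$ for some $\beta$, and $\gamma^\theta(\bar\beta/\beta)^q$ is a unit all of whose conjugates have absolute value $1$. It is therefore a root of unity of order dividing $2p$, and hence a $q$-th power. Thus $\gamma^\theta$ is a $q$-th power in $\mathcal O^*$, and
\begin{equation}\label{stick}
\theta\,\delta(\gamma)=0 .
\end{equation}

Put $U=P/P^*$, and define $R\in\F_q(T)$ by
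$$
U(T^q)/U(T)^q\equiv1+qR(T)\pmod{q^2\Lambda}.
$$
Then $R$ is a polynomial of degree at most $2dq$ divided by $(PP^*)^q$, so it has no pole at $0$, at $\infty$ or in $\mu_p^*$. From $U(1/T)=1/U(T)$ we get $R(1/T)=-R(T)$. Since $\gamma=\zeta^dU(\zeta)$ and $\delta(\zeta)=0$, we have $\delta(\gamma)=R(\zeta)$. Reducing \eqref{stick} at the primes above $q$, we obtain
$$
\sum_{a=1}^{p-1}aR(\eta^{a'})=0\qquad\text{for all }\eta\in\mu_p^* .
$$
Multiply by $\eta^v$, where $p\nmid v$, sum over $\eta$, and replace $\eta$ by $\eta^a$ in the $a$-th term. This gives
$$
0=\sum_{\eta\in\mu_p^*}R(\eta)\sum_{a=1}^{p-1}a\eta^{av}
=p\sum_{\eta\in\mu_p^*}\frac{R(\eta)}{\eta^v-1}
=-\frac p2\sum_{\eta\in\mu_p^*}R(\eta)f(\eta^v),
$$
where we used $\sum_\eta R(\eta)=0$. Hence either $R=0$, or $R$ is admissible and $p$ is exceptional for it. But $R$ depends only on $P$ modulo $q^2$, so it belongs to a finite set determined by $q$ and $d$. By Proposition \ref{prop}, we have $R=0$ once $p$ exceeds a number $p_1(q,d)\ge q^d$.

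So $U(T^q)\equiv U(T)^q\pmod{q^2}$. Differentiating and dividing by $q$, we find that $(TU'/U)^q=TU'/U$ in $\F_q(T)$. Thus $TU'/U$ is constant there, and putting $T=0$ shows that it is zero. Hence $U=V^q(1+qW)$ with $V\in\Lambda^*$ and $W\in\Lambda$. Since $V(T^q)^q\equiv V(T)^{q^2}\pmod{q^2}$, the congruence for $U$ becomes $W(T^q)\equiv0\pmod q$. Therefore $U\equiv V^q\pmod{q^2}$.

If $d<q$, then comparing degrees shows that $V$ is constant modulo $q$. This constant is $\pm1$, because $U(T)U(1/T)=1$. So $U\equiv\pm1\pmod{q^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $p_0(q)=p_1(q,1)$, and keep the above notation. The factors $x-y\zeta^a$ of $\Phi_p(x,y)$ are pairwise coprime away from $p$. So $\alpha=x-y\zeta$ generates an ideal of the form $(1-\zeta)^s\mathfrak a^q$. If $q\nmid xy$, then Theorem \ref{thm2} with $P=x-yT$ gives $x\equiv\pm y\pmod{q^2}$.

If $q\mid xy$, we argue as in \cite{mi1}. By symmetry we may assume that $y/x=qc$ with $c\in\Z_{(q)}$. Then $\alpha\in\mathcal O^*$, so \eqref{stick} holds for $\gamma=\alpha/\bar\alpha$, with the same proof. Here $\gamma\equiv1-qc(\zeta-\zeta^{-1})\pmod{q^2}$, whence $\delta(\gamma)=-c\,\sigma_q(\zeta-\zeta^{-1})$. Thus \eqref{stick} yields
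$$
c\sum_{a=1}^{p-1}(2a-p)\zeta^{a'}\equiv0\pmod q .
$$
The $\zeta^{a'}$ form an integral basis, and $q$ does not divide both $2-p$ and $4-p$. So $q\mid c$, that is, $q^2\mid y$.
\end{proof}

For the corollaries we recall some elementary facts. Let $p$ be odd and $\gcd(x,y)=1$. Then $\Phi_p(x,y)$ is positive and not divisible by $p^2$. Each of its prime factors other than $p$ is congruent to $1$ modulo $p$ and does not divide $x-y$.

\begin{proof}[Proof of Corollary \ref{cor1}]
If $x+y=0$, then $z=0$ and there is nothing to prove. Otherwise the facts above give $\Phi_p(x,-y)=p^ew^q$, and Theorem \ref{thm1} applies.

Under the further assumptions, $e=0$ and $q\nmid x+y$. By symmetry we may suppose that $q\nmid x$, and that $y\equiv0$ or $y\equiv x\pmod{q^2}$. In both cases $w^q\equiv x^{p-1}\pmod{q^2}$. As $q\nmid p-1$, this implies $x^{q-1}\equiv1\pmod{q^2}$. Finally, $bz^q$ is congruent modulo $q^2$ to $x^p$ or to $2x^p$, respectively. Raising this congruence to the power $q-1$ finishes the proof.
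\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Consider a solution with $x\not\equiv0,\pm1\pmod{q^2}$, and let $p$ be the greatest prime factor of $n$. Suppose that $p$ is odd. A prime $\ell\ne p$ dividing $\Phi_p(x,1)$ exceeds $p$, so
$$
\frac{x^n-1}{x^p-1}\equiv\frac np\not\equiv0\pmod\ell .
$$
Hence $\Phi_p(x,1)=p^ew^q$ with $e\in\{0,1\}$, and $p\le p_0(q)$ by Theorem \ref{thm1}. If $p=2$, then $4\mid n$, and in the same way $x^2+1=2^ew^q$ with $e\in\{0,1\}$.

So $(x,w)$ is an integral point on one of finitely many curves of positive genus, and Siegel's theorem leaves finitely many values of $x$. For each of them write $n=qs+r$ with $0\le r<q$. Then $(x^s,y)$ solves the Thue equation $x^rX^q-(x-1)Y^q=1$, which has finitely many solutions. Since $|x|>1$, this bounds $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Suppose that $\mathfrak q\nmid xyz$, and put $P(T)=N_{K/\Q}(x+yT)$. Its leading and constant coefficients are prime to $q$. In each field factor of $K\otimes\Q(\zeta)$, the element $x+y\zeta$ generates the $q$-th power of an ideal away from $p$. The number $P(\zeta)$ is the product of the norms of these elements to $\Q(\zeta)$. So Theorem \ref{thm2} gives $P\equiv\pm P^*\pmod{q^2}$.

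The roots of $P$ in $\F$ are the conjugates over $\F_q$ of the residue $t$ of $-x/y$ modulo $\mathfrak q$. Hence $t^{-1}=t^{q^i}$ for some $i$, and $t^{q^{2i}}=t$. The degree of $t$ divides $d$ and so is odd. Therefore $t^{q^i}=t$, that is, $t=\pm1$. As $\mathfrak q\nmid z$, we have $t\ne1$. Thus $\mathfrak q\mid x-y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbl} B. Bartolome, Yu. Bilu and F. Luca, \emph{On the exponential local-global principle}, Acta Arith. 159 (2013), 101--111.

\bibitem{bht} A. B\'erczes, L. Hajdu and R. Tijdeman, \emph{Skolem's conjecture confirmed for a family of exponential equations, II}, Acta Arith. 197 (2021), 129--136.

\bibitem{bm} Y. Bugeaud and M. Mignotte, \emph{L'\'equation de Nagell--Ljunggren $\frac{x^n-1}{x-1}=y^q$}, Enseign. Math. 48 (2002), 147--168.

\bibitem{ck} I. Chen and A. Koutsianas, \emph{A modular approach to Fermat equations of signature $(p,p,5)$ using Frey hyperelliptic curves}, arXiv:2210.02316.

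\bibitem{da} H. Darmon, \emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem}, Duke Math. J. 102 (2000), 413--449.

\bibitem{dg} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543.

\bibitem{dm} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. 490 (1997), 81--100.

\bibitem{hlt} L. Hajdu, F. Luca and R. Tijdeman, \emph{Skolem's conjecture confirmed for a family of exponential equations, III}, J. Number Theory 224 (2021), 41--49.

\bibitem{ht} L. Hajdu and R. Tijdeman, \emph{Skolem's conjecture confirmed for a family of exponential equations}, Acta Arith. 192 (2020), 105--110.

\bibitem{ha} A. J. Harper, \emph{On a paper of K. Soundararajan on smooth numbers in arithmetic progressions}, J. Number Theory 132 (2012), 182--199.

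\bibitem{mi1} P. Mih\u{a}ilescu, \emph{A class number free criterion for Catalan's conjecture}, J. Number Theory 99 (2003), 225--231.

\bibitem{mi2} P. Mih\u{a}ilescu, \emph{A cyclotomic investigation of the Catalan--Fermat conjecture}, arXiv:math/0702766.

\bibitem{sc} A. Schinzel, \emph{On power residues and exponential congruences}, Acta Arith. 27 (1975), 397--420.

\bibitem{si} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987), 209--224.

\bibitem{sk} Th. Skolem, \emph{Anwendung exponentieller Kongruenzen zum Beweis der Unl\"osbarkeit gewisser diophantischer Gleichungen}, Avh. Norske Vid. Akad. Oslo I (1937), no. 12.

\bibitem{wa} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{za} D. Zagier, \emph{Higher dimensional Dedekind sums}, Math. Ann. 202 (1973), 149--172.

\end{thebibliography}

\end{document}
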